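\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cyclic escape by averaging powers]{A short proof of the cyclic escape property for nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Fish proved that infinite finitely generated nilpotent
groups have the cyclic escape property, so that their totally ergodic
actions are directionally expansive. We give a one-page proof, with no
spectral theory and no finite-index reductions. It rests on one
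observation: in a totally ergodic representation of such a group, the
average of \(\pi(g^k)\) over an invariant mean is zero for each
\(k\geq1\). The proof shows that almost every direction escapes, and it
also determines which countable nilpotent groups have the property. A
short separate argument proves the conjecture of Bj\"orklund and Fish on
polycyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Directional expansion}

Ergodicity of a group action is easily lost on restriction to a cyclic
subgroup. There are weakly mixing actions of \(\mathbb Z^2\) in which no
single element is ergodic; see \cite[Example~1.6]{BF24}. One can still
ask that each set of positive measure be spread over most of the space
by some cyclic subgroup. Bj\"orklund and Fish introduced this condition
for \(\mathbb Z^d\) in~\cite{BF24}, and for countable groups
in~\cite{BF26}. Quantitative results for \(\mathbb Z^d\) are due to Fish
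and Skinner~\cite{FS} and to Cullman and Skinner~\cite{CS}.

All actions in this note preserve a probability measure, and all
representations are unitary.

\begin{definition}[Directional expansion]
An action \(G\curvearrowright(X,\mu)\) of a countable group is
\emph{directionally expansive} if
\(\sup_{g\in G}\mu(\langle g\rangle B)=1\) whenever \(\mu(B)>0\). Here
\(\langle g\rangle B=\bigcup_{n\in\mathbb Z}g^nB\).
\end{definition}

Finite factors can prevent expansion. One therefore considers
\emph{totally ergodic} actions, in which all subgroups of finite index
act ergodically.

\subsection{The cyclic escape property}

A representation \((V,\pi)\) of \(G\) is \emph{totally ergodic} if no
subgroup of finite index fixes a nonzero vector. For \(g\in G\), let
\(P_g\) be the orthogonal projection onto the vectors fixed by
\(\pi(g)\). On a closed \(G\)-invariant subspace, \(P_g\) agrees with the
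corresponding projection for the subrepresentation.

\begin{definition}[Cyclic escape property \cite{BF26}]
An infinite countable group \(G\) has the \emph{cyclic escape property}
if
\[
        \inf\{\|P_gv\|: g\in G\text{ has infinite order}\}=0
\]
for each vector \(v\) in each totally ergodic representation of \(G\).
\end{definition}

The two notions are linked by the following variant of
\cite[Lemma~1.3]{BF26}.

\begin{lemma}\label{lem:expansion}
Suppose that \(\inf_{g\in G}\|P_gv\|=0\) for each vector \(v\) in each
totally ergodic representation of a countable group \(G\). Then all
totally ergodic actions of \(G\) are directionally expansive.
\end{lemma}

\begin{proof}
Given such an action and a set \(B\) with \(\mu(B)>0\), the vector
\(v=1_B-\mu(B)\) lies in the totally ergodic representation
\(L^2_0(X,\mu)\). The set \(D=X\setminus\langle g\rangle B\) is
\(g\)-invariant and disjoint from \(B\), so
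\[
        \mu(B)\mu(D)=|\langle v,1_D\rangle|
        =|\langle P_gv,1_D\rangle|\leq\|P_gv\|.
\]
Hence \(\mu(D)\) is as small as we please for suitable \(g\).
\end{proof}

\subsection{Nilpotent groups}

Our purpose is to give a short proof of the following result,
\cite[Theorem~1.4]{BF26}.

\begin{theorem}[Bj\"orklund--Fish]\label{thm:main}
Let \(G\) be an infinite finitely generated nilpotent group. Then \(G\)
has the cyclic escape property, and all of its totally ergodic actions
are directionally expansive.
\end{theorem}

The only earlier proof we know, in \cite[Sections~2--6]{BF26},
constructs the cyclic subgroup by induction on the nilpotency class,
starting from a separate abelian case. Each step splits the vector by
its spectral measure over a central subgroup and approximates the
periodic part by a vector of finite spectral support. A finite kernel
must then be removed, which takes residual finiteness and induced
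representations.

We need none of these steps, because we average over all of \(G\) at once
instead of constructing an element. For any right-invariant mean \(m\) on
\(G\) and any vector \(v\) in a totally ergodic representation, we show
that
\begin{equation}\label{eq:mean}
        \int_G\|P_gv\|^2\,dm(g)=0.
\end{equation}
In this sense almost every direction escapes. To prove \eqref{eq:mean},
it is enough to show that the operators \(T_k=\int\pi(g^k)\,dm(g)\)
vanish. If \(z\) is central, the substitution \(g\mapsto gz\) gives
\(T_k=T_k\pi(z^k)\). On the subrepresentation which carries \(T_k\), this
forces the image of \(G\) to have a centre of exponent dividing \(k\). A
finitely generated nilpotent group with such a centre is finite, so the
subrepresentation is zero.

Several ingredients come from earlier work. The Fej\'er estimate in
Lemma~\ref{lem:fejer} and the use of the identity \((gz)^k=g^kz^k\) are
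taken from \cite[Proposition~4.2]{BF26}, where the average runs over one
coset of a central subgroup and controls only the aperiodic part of a
vector. For actions of \(\mathbb Z^d\), the average of \(\|P_gv\|^2\)
over boxes is computed spectrally in the proof of
\cite[Theorem~B]{CS}. For a finite group, the trace of \(T_k\) is the
classical \(k\)-th Frobenius--Schur indicator. The same power maps belong
to Leibman's general theory of polynomial mappings into nilpotent
groups~\cite{Leibman}, which we do not use.

Section~\ref{sec:nilpotent} contains the whole proof. Beyond elementary
facts about groups and Hilbert spaces, it quotes only the existence of an
invariant mean on a nilpotent group. The later sections prove two
supplements, stated next, and are not needed for
Theorem~\ref{thm:main}. The independent results of~\cite{BF26} on
higher-rank lattices are not treated here.

\subsection{The polycyclic conjecture}

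Bj\"orklund and Fish conjectured that their theorem extends to polycyclic
groups \cite[Section~1.4]{BF26}. We confirm this in
Section~\ref{sec:polycyclic}.

\begin{theorem}\label{thm:polycyclic}
Infinite virtually polycyclic groups have the cyclic escape property.
\end{theorem}

Here the centre may be trivial, and we do borrow the splitting into
periodic and aperiodic parts from~\cite{BF26}. The additional point is
that a congruence condition on the conjugation action can take the place
of centrality.

\subsection{Obstructions}

An infinite quotient of bounded exponent rules out the cyclic escape
property \cite[Theorem~1.9]{BF26}. Our proof of Theorem~\ref{thm:main}
makes so little use of finite generation that it also gives a converse
for nilpotent groups; see Section~\ref{sec:countable}.

\begin{theorem}\label{thm:countable}
Let \(G\) be an infinite countable nilpotent group.
\begin{enumerate}
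\item All totally ergodic actions of \(G\) are directionally expansive if
and only if \(G\) has no infinite quotient of bounded exponent.
\item The group \(G\) has the cyclic escape property if and only if it
has no such quotient and contains an element of infinite order.
\end{enumerate}
\end{theorem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Power averages and the nilpotent theorem}
\label{sec:nilpotent}

A \emph{mean} on a group \(G\) is a positive linear functional
\(f\mapsto\int f\,dm\) on \(\ell^\infty(G)\) with \(\int1\,dm=1\). We
write \(m(S)=\int1_S\,dm\). The mean is \emph{right-invariant} if
\(\int f(gx)\,dm(g)=\int f\,dm\) for all \(f\) and all \(x\in G\). By a
theorem of von Neumann, every solvable group has a right-invariant mean;
see \cite[Chapter~1]{Greenleaf}.

\subsection{Power averages and cyclic projections}

Given a representation \((V,\pi)\) of \(G\) and any mean \(m\) on \(G\),
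define contractions \(T_k\) on \(V\) by
\[
        \langle T_kv,w\rangle
        =\int_G\langle\pi(g^k)v,w\rangle\,dm(g)
        \qquad(k\in\mathbb Z).
\]
Then \(T_0=I\) and \(T_{-k}=T_k^*\).

\begin{lemma}\label{lem:fejer}
If \(T_k=0\) for all \(k\geq1\), then \eqref{eq:mean} holds for all
\(v\in V\).
\end{lemma}

\begin{proof}
The vectors \(v\) and \(\frac1n\sum_{j=1}^n\pi(g^j)v\) have the same
image under \(P_g\). Therefore, for every \(n\geq1\),
\[
        \int\|P_gv\|^2\,dm(g)
        \leq\int\Bigl\|\frac1n\sum_{j=1}^n\pi(g^j)v\Bigr\|^2dm(g)
        =\frac1{n^2}\sum_{i,j=1}^n\langle T_{i-j}v,v\rangle
        =\frac{\|v\|^2}{n}.\qedhere
\]
\end{proof}

\subsection{The centre of a nilpotent group}

We need one textbook fact \cite[Section~5.2]{Robinson}, whose proof we
recall.

\begin{lemma}\label{lem:centre}
A finitely generated nilpotent group whose centre is a torsion group is
finite.
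\end{lemma}

\begin{proof}
Let \(H=\langle h_1,\ldots,h_s\rangle\) be a nontrivial such group, with
centre \(Z\). If \(yZ\) is central in \(H/Z\), then the commutators
\([y,h_i]\) lie in \(Z\). So for some \(n\geq1\) we have
\([y^n,h_i]=[y,h_i]^n=e\) for all \(i\), that is, \(y^n\in Z\). Thus
\(H/Z\) also has torsion centre, and is finite by induction on the class.
The abelian torsion group \(Z\) then has finite index, so it is finitely
generated and hence finite.
\end{proof}

\subsection{Vanishing of the power averages}

The next proposition is the main step.

\begin{proposition}\label{prop:vanishing}
Let \(G\) be finitely generated and nilpotent, let \(m\) be
right-invariant, and let \((V,\pi)\) be totally ergodic. Then \(T_k=0\)
for all \(k\geq1\).
\end{proposition}

\begin{proof}
Fix \(k\geq1\). The closed subspace
\[
        K=\{v\in V:T_k\pi(x)v=0\text{ for all }x\in G\}
\]
is the largest \(G\)-invariant subspace on which \(T_k\) vanishes. Let
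\(\rho\) be the subrepresentation of \(\pi\) on \(W=K^\perp\). We must
show that \(W=\{0\}\).

Let \(z\in G\) be such that \(\rho(z)\) is central in \(\rho(G)\). Then
\(\pi((gz)^k)w=\pi(g^k)\rho(z)^kw\) for all \(g\in G\) and \(w\in W\).
Averaging over \(g\) and using right invariance, we obtain
\[
        T_kw=T_k\rho(z)^kw\qquad(w\in W).
\]
So \(T_k\) vanishes on \((I-\rho(z)^k)W\). This subspace is
\(G\)-invariant because \(\rho(z)\) is central, and it therefore lies in
\(K\cap W=\{0\}\). Thus
\begin{equation}\label{eq:centre}
        \rho(z)^k=I
        \qquad\text{whenever \(\rho(z)\) is central in \(\rho(G)\).}
\end{equation}
By Lemma~\ref{lem:centre}, the group \(\rho(G)\) is finite. The
finite-index subgroup \(\ker\rho\) fixes every vector of \(W\), and total
ergodicity gives \(W=\{0\}\).
\end{proof}

\subsection{Completion of the proof}
\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
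Fix a right-invariant mean \(m\) on \(G\) and a vector \(v\) in a totally
ergodic representation. Proposition~\ref{prop:vanishing} and
Lemma~\ref{lem:fejer} give \eqref{eq:mean}.

Let \(S\) be the set of elements of finite order in \(G\). By
Lemma~\ref{lem:centre}, there is a central element \(z\) of infinite
order. For \(s\in S\) and \(j\neq0\), the element \(sz^j\) has infinite
order. Hence the translates \(Sz^j\), \(j\in\mathbb Z\), are pairwise
disjoint, and \(m(S)=0\). It follows that
\[
        \inf_{g\notin S}\|P_gv\|^2\leq\int\|P_gv\|^2\,dm(g)=0.
\]
This is the cyclic escape property, and Lemma~\ref{lem:expansion} gives
the statement about actions.
\end{proof}

\section{Polycyclic groups}
\label{sec:polycyclic}

We use the following standard facts; see \cite[Section~5.4]{Robinson} or
\cite[Chapter~1]{Segal}. Subgroups and quotients of polycyclic groups are
polycyclic. The Hirsch length, which counts the infinite factors in a
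series with cyclic factors, is additive in extensions and is unchanged in
subgroups of finite index. An infinite polycyclic group has a
torsion-free subgroup of finite index, and it has a normal subgroup
isomorphic to \(\mathbb Z^d\) for some \(d\geq1\).

\subsection{A congruence condition}

The first lemma is the classical argument of Minkowski and Serre.

\begin{lemma}\label{lem:congruence}
If \(M\) is a square integer matrix with \(M\equiv I\pmod 3\), then
\(I+M+\cdots+M^{k-1}\) has nonzero determinant for all \(k\geq1\).
\end{lemma}

\begin{proof}
Otherwise \(M\) has an eigenvalue \(\zeta\neq1\) with \(\zeta^k=1\). Then
\((\zeta-1)/3\) is an eigenvalue of the integer matrix \((M-I)/3\), hence
a nonzero algebraic integer. All its conjugates have modulus at most
\(2/3\), so its norm is a nonzero integer of modulus less than one. This
is absurd.
\end{proof}

\subsection{Proof of the polycyclic theorem}

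We first ignore the order of the element.

\begin{proposition}\label{prop:polycyclic}
If \((V,\pi)\) is a totally ergodic representation of a polycyclic group
\(G\), then \(\inf_{g\in G}\|P_gv\|=0\) for all \(v\in V\).
\end{proposition}

\begin{proof}
We use induction on the Hirsch length. If \(G\) is finite, then
\(V=\{0\}\). Otherwise choose a normal subgroup \(A\cong\mathbb Z^d\)
with \(d\geq1\). The kernel of the conjugation action on \(A/3A\)
contains \(A\) and has finite index, so \(\pi\) remains totally ergodic
on it. We may therefore assume that this kernel is \(G\).

The subgroups \(A_n=n!A\) are normal in \(G\), so their spaces \(V_n\) of
fixed vectors form an increasing sequence of closed \(G\)-invariant
subspaces. Put \(W=(\bigcup_nV_n)^\perp\). Each finite-index subgroup of
\(A\) contains some \(A_n\), and so fixes no nonzero vector of \(W\).

Given \(\varepsilon>0\), choose \(n\), \(u\in V_n\) and \(w\in W\) with
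\(\|v-u-w\|<\varepsilon\). The representation of \(G/A_n\) on \(V_n\) is
totally ergodic. By induction there is \(h\in G\) such that
\[
        \|P_{ah}u\|=\|P_hu\|<\varepsilon\qquad(a\in A_n).
\]
Let \(M\) be the automorphism \(a\mapsto hah^{-1}\) of \(A\), and let
\(\phi_k\) be the endomorphism \(I+M+\cdots+M^{k-1}\). Then
\[
        (ah)^k=\phi_k(a)\,h^k\qquad(a\in A,\ k\geq1).
\]
Let \(m\) be the image under \(a\mapsto ah\) of an invariant mean on
\(A_n\), and form the operators \(T_k\) for \(m\) and the representation
on \(W\). The substitution \(a\mapsto ba\) gives
\(\pi(\phi_k(b))T_k=T_k\) for \(b\in A_n\). By
Lemma~\ref{lem:congruence}, the subgroup \(\phi_k(A_n)\) has finite index
in \(A\), so \(T_k=0\) for all \(k\geq1\). Lemma~\ref{lem:fejer} now
provides \(a\in A_n\) with \(\|P_{ah}w\|<\varepsilon\), and then
\(\|P_{ah}v\|<3\varepsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polycyclic}]
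Restrict the given totally ergodic representation to a torsion-free
polycyclic subgroup \(H\) of finite index. It remains totally ergodic.
Since \(H\) is nontrivial and \(P_ev=v\),
Proposition~\ref{prop:polycyclic} gives
\(\inf_{g\in H\setminus\{e\}}\|P_gv\|=0\) for every \(v\). All these
elements \(g\) have infinite order.
\end{proof}

\section{Countable nilpotent groups}
\label{sec:countable}

It remains to see what Section~\ref{sec:nilpotent} gives without finite
generation.

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Suppose that \(G\) has no infinite quotient of bounded exponent, and let
\(m\) be a right-invariant mean on \(G\). The proof of
Proposition~\ref{prop:vanishing} reaches \eqref{eq:centre} without using
finite generation. If the centre \(Z\) of a group \(H\) has exponent
dividing \(k\), then so does the centre of \(H/Z\): for \(yZ\) central in
\(H/Z\), we have \([y^k,h]=[y,h]^k=e\) for all \(h\in H\). Hence every
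factor of the upper central series of \(\rho(G)\) has exponent dividing
\(k\). So \(\rho(G)\) has bounded exponent, and is finite by hypothesis.
As before we obtain \(T_k=0\), and then \eqref{eq:mean}. By
Lemma~\ref{lem:expansion}, the condition in (1) is sufficient.

The elements of finite order in a nilpotent group form a subgroup \(S\)
\cite[Section~5.2]{Robinson}. If some \(t\in G\) has infinite order, the
cosets \(St^j\) are pairwise disjoint. Then \(m(S)=0\), and the cyclic
escape property follows as in Section~\ref{subsec:completion}.

For necessity we recall the example of \cite[Theorem~1.9]{BF26}. Let
\(Q\) be an infinite quotient of \(G\) of exponent \(q\), and let \(G\)
act through the Bernoulli shift on \([0,1]^Q\). Subgroups of finite index
have infinite image in \(Q\), so the action is totally ergodic. If
\(\mu(B)=1/(2q)\), however, then \(\mu(\langle g\rangle B)\leq1/2\) for
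all \(g\). So the action is not directionally expansive, and by
Lemma~\ref{lem:expansion} the cyclic escape property fails. Finally, that
property requires an element of infinite order by definition.
\end{proof}

\end{document}
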